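\documentclass[a4paper]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\mathbb B}
\newcommand{\bD}{\mathbb D}
\newcommand{\bE}{\mathbb E}
\newcommand{\bF}{\mathbb F}
\newcommand{\bG}{\mathbb G}
\newcommand{\bN}{\mathbb N}
\newcommand{\bR}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\bT}{\mathbb T}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\Om}{\mathbf \Omega}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Psh}{\mathrm{Psh}}
\newcommand{\CoPsh}{\mathrm{CoPsh}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\fin}{\mathrm{fin}}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
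\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{propA}{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{Bar-cobar duality for arbitrary trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{18N70, 18M70, 55P48}

\begin{abstract}
Hoffbeck and Moerdijk proved a bar-cobar duality between presheaves and copresheaves of chain complexes on the category of open reduced trees and inner face maps. We extend it to all trees, to all face maps, and to coefficients in any presentable stable $\infty$-category, as an equivalence between presheaves and conilpotent copresheaves. We determine exactly when conilpotence can be dropped, and we show that degeneracies cannot be added. We then lift the duality to an equivalence between augmented $\infty$-operads and conilpotent $\infty$-cooperads. Arbitrary operations of arity zero and one are allowed, and there is no connectivity or completeness hypothesis.
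\end{abstract}

\maketitle

\section*{Introduction}

The aim of this article is to find how far one can extend the bar-cobar duality for presheaves on trees of Hoffbeck and Moerdijk \cite{HM21}. Their theorem concerns the category $\bA$ of trees without vertices of valence zero or one, with morphisms generated by inner faces and isomorphisms. It says that the bar construction, from presheaves to copresheaves of chain complexes on $\bA$, is inverse to the cobar construction up to quasi-isomorphism. In \cite{HM26} they prove a version over a field for the category $\bR$ of root-preserving maps between the same trees, in which the copresheaves have to be conilpotent. These are the first two terms of a chain
$$\bA\subset\bR\subset\Om^\circ_r\subset\bF\subset\Om,$$
where $\Om$ is the dendroidal category of \cite{MW}, $\Om^\circ_r$ is its full subcategory of open reduced trees, and $\bF$ consists of all trees and all face maps, inner and outer.

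We will prove the duality for $\bF$, and for each of its subcategories which is closed under factorisation, with coefficients in any presentable stable $\infty$-category $\cC$. More precisely, the bar construction is an equivalence of $\infty$-categories from all presheaves to conilpotent copresheaves (Theorem~\ref{ThmDuality}). The latter are defined, without reference to the bar construction, by ind-completing the finite copresheaves. Conilpotence is thus a structure rather than a property. A twist of this duality gives an equivalence between all presheaves and all ordinary copresheaves (Corollary~\ref{CorSelfDual}). The last step in the chain cannot be taken: we show in the appendix that no duality of this kind exists on $\Om$.

We next ask when the theorem of \cite{HM21} holds in its original form, that is, for the bar construction with values in ordinary copresheaves. This happens if and only if every object has finitely many extensions and the Tate constructions for their automorphism groups vanish in $\cC$ (Theorem~\ref{ThmOrdinary}). For $\bA$ both conditions hold in every $\cC$. For stable graphs they hold rationally and $K(n)$-locally, but not over the integers. If only the first condition fails, we identify the fibre of the unit and the cofibre of the counit.

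Finally, we show that the duality respects grafting. This gives an equivalence between augmented $\infty$-operads in $\cC$, with arbitrary nullary and unary operations, and conilpotent $\infty$-cooperads (Theorem~\ref{ThmOperads}). In the absence of nullary operations, or in characteristic zero, the latter are just filtered $\infty$-cooperads with cofree associated graded (Corollary~\ref{CorFiltered}). For reduced operads, duality is due to Ginzburg and Kapranov \cite{GK} and Getzler and Jones \cite{GJ} in chain complexes, and to Ching \cite{C} in spectra; see Heuts \cite[Theorem 3.4]{He} for general $\cC$. The reduced case of our result is the common generalisation of \cite{C} and \cite{HM21} predicted in the introduction of \cite{HM21}.

Several of our ideas come from earlier work. The link between Koszul and Verdier duality goes back to \cite{GK}, see also \cite{LV}, and Livernet \cite{Li} proved that the category of reduced trees is Koszul. Verdier duality for posets is due to Curry \cite{Cu} and, over the sphere spectrum, to Aoki \cite{A}. Our formula for the bar construction and our condition on intervals are modelled on Aoki's. He treats locally finite posets and constant weights, and notes that local finiteness cannot be dropped. We need infinite categories with automorphisms, and a weight which is not constant, since the faces of a tree do not form a cell complex. The weight that works for $\bF$ counts leaves, and is suggested by the $K$-theory and homology of dendroidal sets of Nikolaus and Ba\v si\'c \cite{N,BN}. On $\bA$ it induces the weight which computes the dendroidal homology of \cite{HM21}. The spaces of metric trees used for grafting are Ching's, and our description of the unit and counit is a linear analogue of \cite[Theorem 2.1]{He}.

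Over a field, dualities without connectivity hypotheses are obtained by refining the weak equivalences of strict conilpotent coalgebras or cooperads, as in the work of Hinich \cite{Hi}, Lef\`evre-Hasegawa \cite{LH}, Positselski \cite{P} and Le Grignou \cite{LG}; see \cite{PRY} for the relation with $\infty$-categorical bar constructions. Our conilpotent objects replace this device when there are no strict models. We do not compare them with the strict conilpotent copresheaves of \cite{HM26}. Nor do we treat curved cooperads, so that an operad without augmentation enters our theorem only after its unit is forgotten.

\section{Definitions}\label{S:Def}

Throughout, $\cC$ is a presentable stable $\infty$-category, $\Sp$ is that of spectra and $\bS$ is the sphere spectrum. Limits, colimits, coends and Kan extensions are meant in the $\infty$-categorical sense, and $\map$ denotes mapping spectra. For a small category $\bD$ we put
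$$\Psh(\bD;\cC)=\Fun(\bD^{op},\cC),\qquad \CoPsh(\bD;\cC)=\Fun(\bD,\cC),$$
and we omit $\cC$ if it is $\Sp$. In terms of the tensor product of presentable $\infty$-categories \cite[Section 4.8]{HA}, these are $\Psh(\bD)\otimes\cC$ and $\CoPsh(\bD)\otimes\cC$.

A \emph{face category} is a category $\bD$ with finite Hom-sets, all of whose morphisms are monomorphisms, in which every object $T$ has a \emph{size} $|T|\in\bN$. We require that the size is invariant under isomorphism, that there are finitely many isomorphism classes of each size, and that $|S|<|T|$ for every non-invertible morphism $S\to T$. We write $G_T$ for the automorphism group of $T$, and $G_\alpha\subset G_T$ for the stabiliser of a morphism $\alpha:S\to T$. A subcategory is \emph{convex} if it contains $\beta$ and $\gamma$ whenever it contains $\beta\gamma$. A convex subcategory of a face category is a face category.

\begin{example}\label{ExCats}
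(1) Let $\bF\subset\Om$ consist of all trees and of the morphisms which are injective on edges. These are the composites of isomorphisms, inner faces and outer faces. The number of edges plus the number of vertices is a size function. The subcategories $\Om^\circ_r$ and $\bR$ are convex.

(2) Let $\bT\subset\bF$ consist of all trees with at least one vertex, and of the composites of inner faces and isomorphisms. It is convex, and so is its full subcategory $\bA$ on the trees whose vertices have valence at least two. (We leave out of $\bA$ the tree $\eta$ without vertices, which is an isolated object.) If $C_\ell$ is the corolla with $\ell\geq0$ leaves, then $\bT(\ell)=C_\ell/\bT$ is the face category of trees with $\ell$ numbered leaves. On $\bT(\ell)$ we take the size to be the number of vertices.

(3) Let $\bG$ be the category of connected stable graphs of \cite{GeK}, where a morphism $S\to T$ identifies $S$ with a contraction of $T$ along a set of edges. The sum of the genus, the number of legs and the number of edges is a size function.
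\end{example}

\begin{notation}
Let $P_T$ be the finite poset of subobjects, or \emph{faces}, of $T$. We use the same letter for a morphism into $T$ and for the face that it represents. Let $h_T=\Sigma^\infty_+\bD(-,T)$. For a convex subset $Q\subset P_T$, let $h_Q$ be the suspension spectrum of the presheaf of pointed sets
$$R\mapsto\{\beta:R\to T\mid \beta\in Q\}_+,$$
in which a restriction is the base point if it does not lie in $Q$. We put $\delta_T=h_{\{T\}}$.

The presheaves concentrated on the isomorphism class of $T$ form an $\infty$-category equivalent to that of objects of $\cC$ with a $G_T$-action. We write $X[T]$ for the presheaf corresponding to such an object $X$. Thus $\delta_T$ corresponds to $\bS[G_T]$, and $X[T]=(\delta_T\otimes X)_{hG_T}$.
\end{notation}

Let $W$ be a copresheaf of spectra on $\bD$, which we think of as a weight. The coend $W\otimes_\bD M$ preserves colimits in the presheaf $M$, and $W\otimes_\bD h_T=W(T)$. We put
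$$W\langle Q\rangle=W\otimes_\bD h_Q,\qquad w_T=W\langle\{T\}\rangle,$$
so that
\begin{equation}\label{EqConc}
W\otimes_\bD X[T]=(w_T\otimes X)_{hG_T}.
\end{equation}
If $Q'$ is a down-set in $Q$, there is a cofibre sequence
\begin{equation}\label{EqCof}
W\langle Q'\rangle\to W\langle Q\rangle\to W\langle Q\setminus Q'\rangle.
\end{equation}
If $Q$ is a down-set in $P_T$, then
\begin{equation}\label{EqDown}
h_Q=\colim_{F\in Q}h_F,\qquad W\langle Q\rangle=\colim_{F\in Q}W(F).
\end{equation}
Indeed, the diagram $F\mapsto h_F(R)$ on $Q$ is a sum of corepresentable diagrams, one for each $\beta:R\to T$ lying in $Q$.

We call $W$ an \emph{orientation} of $\bD$ if every $w_T$ is a sphere, that is, a shift of $\bS$, and if
$$W\langle[F,T]\rangle=0\quad\text{for every proper face } F<T.$$

\begin{lemma}\label{LemConvex}
An orientation $W$ of a face category $\bE$ induces an orientation $W_\bD$ of every convex subcategory $\bD$.
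\end{lemma}

\begin{proof}
For $T$ in $\bD$, the faces of $T$ in $\bD$ form an up-set $P^\bD_T\subset P_T$. Let $\bar h_T=h_{P_T^\bD}$. If $t:T\to T'$ is in $\bD$, then $\beta:R\to T$ is in $\bD$ if and only if $t\beta$ is. Hence $T\mapsto\bar h_T$ is a functor on $\bD$, which extends to a colimit-preserving functor $z:\Psh(\bD)\to\Psh(\bE)$. Put $W_\bD(T)=W\otimes_\bE\bar h_T$, so that $W_\bD\otimes_\bD M=W\otimes_\bE zM$. The argument for \eqref{EqDown} shows that $z(h_Q)=h_Q$ for every down-set $Q$ of $P^\bD_T$, compatibly with inclusions. By taking cofibres, the same holds for every convex $Q\subset P^\bD_T$. Thus $W_\bD\langle Q\rangle=W\langle Q\rangle$.
\end{proof}

\section{Orientation of the category of trees}\label{S:Or}

In this section we construct an orientation of $\bF$. Write $L(T)$ for the set of leaves of $T$. Given a morphism $S\to T$, every leaf of $T$ is equal to or lies above the image of at most one leaf of $S$. This defines a pointed map $L(T)_+\to L(S)_+$, functorially in the morphism, and hence a copresheaf
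$$W(T)=\map(\Sigma^\infty L(T)_+,\bS)=\bS^{L(T)}.$$
For an edge $a$ of $T$, viewed as a face $\eta_a$, the map $\bS=W(\eta_a)\to W(T)$ is the diagonal into the factors indexed by the leaves above $a$.

\begin{theorem}\label{ThmOr}
The copresheaf $W$ is an orientation of $\bF$. The dimension of the sphere $w_T$ is the number of vertices of $T$.
\end{theorem}

Let us first recall the structure of $P_T$, see \cite[Chapter 3]{HeM}. A \emph{subtree} of $T$ is a single edge, or a nonempty connected set of vertices together with all edges attached to them. Every face $F$ is obtained from a unique subtree $\bar F$, its \emph{span}, by contracting a set of inner edges of $\bar F$. We have $F\leq F'$ if and only if $\bar F\subset\bar F'$ and every edge of $F$ is an edge of $F'$. A pair $F<F'$ is \emph{elementary} if $F$ has one vertex fewer than $F'$.

We will repeatedly use the following consequence of \eqref{EqCof}. Let $Q\subset P_T$ be an interval which is a Boolean lattice of positive rank. Choosing a direction, write $Q=Q'\times\{0<1\}$. Then a linear extension of $Q'$ gives a finite filtration of $W\langle Q\rangle$, whose quotients are the spectra $W\langle\{q\}\times\{0<1\}\rangle$.

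\begin{proof}[Proof of the theorem]
\emph{Step 1.} Let $V_T\subset P_T$ be the down-set of subtrees with at most one vertex. We claim that $W\langle V_T\rangle\to W(T)$ is an equivalence. This is clear if $T$ has at most one vertex. Otherwise $T$ is obtained by grafting a smaller tree $T_2$ onto a leaf $e$ of a smaller tree $T_1$. Then $V_T=V_{T_1}\cup V_{T_2}$ and $V_{T_1}\cap V_{T_2}=\{\eta_e\}$. By induction it suffices to see that $W(T)$ is the pushout of $W(T_1)\leftarrow W(\eta_e)\to W(T_2)$. The maps $W(\eta_e)\to W(T_1)$ and $W(T_2)\to W(T)$ are inclusions of summands, and the map between their cofibres is the identity of $\bS^{L(T_1)\setminus\{e\}}$. This proves the claim.

\emph{Step 2.} We show that $W\langle\{F,T\}\rangle=0$ for every elementary pair $F<T$, by induction on the number $n$ of vertices of $T$.

If $n=1$, then $F=\eta_a$, and the spectrum in question is the cofibre of
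$$\bigoplus_{b\neq a}W(\eta_b)\to\bS^{L(T)}.$$
Here the leaves map to the basis elements and the root maps to their sum. So this map is an equivalence for each $a$. This includes the case without leaves, where both sides are zero.

Let $n\geq2$. For a subtree $U$ with at least two vertices, the faces with span $U$ form a Boolean interval $Q_U$ of positive rank. We pass from $V_T$ to $P_T$ through down-sets by adding the sets $Q_U$ in order of increasing size of $U$. By induction $W\langle Q_U\rangle=0$ for $U\neq T$, so Step 1 gives $W\langle Q_T\rangle=0$. Now filter $Q_T$ in the direction of an inner edge $e$. All quotients except the last one vanish by induction. Hence the last one, $W\langle\{\partial_eT,T\}\rangle$, vanishes too.

For the outer faces, suppose that an interval $[F,T]=\{F,F_1,F_2,T\}$ is a square of elementary pairs. By induction and \eqref{EqCof},
$$W\langle\{F_1,T\}\rangle\simeq W\langle[F,T]\rangle\simeq W\langle\{F_2,T\}\rangle.$$
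It therefore suffices to connect each outer face $\partial_vT$ to an inner face by such squares. If $n\geq3$, choose an inner edge $f$ not attached to $v$, and use
$$[\partial_f\partial_vT,T]=\{\partial_f\partial_vT,\ \partial_fT,\ \partial_vT,\ T\}.$$
If $n=2$, let $r$ be the root, $e$ the inner edge, and $C$ and $C'$ the lower and upper corollas. We then use $[\eta_r,T]=\{\eta_r,\partial_eT,C,T\}$ and $[\eta_e,T]=\{\eta_e,C,C',T\}$.

This completes the induction. It follows that $w_T\simeq\Sigma w_F$ for an elementary pair. Since $w_\eta=\bS$, we find $w_T\simeq\Sigma^n\bS$.

\emph{Step 3.} Let $F<T$ be any proper face. For a subtree $U\supset\bar F$, the elements of $[F,T]$ with span $U$ form a Boolean interval. Its rank is the number of inner edges of $U$ which are not edges of $F$. Let $Z$ be the set of those $U$ for which this rank is zero. It is a down-set in $[F,T]$. Adding the other intervals to $Z$ in order of increasing size of $U$, we deduce from Step 2 that $W\langle[F,T]\rangle\simeq W\langle Z\rangle$.

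If $F\neq\bar F$, then $Z$ is empty. If $F=\bar F$, consider the vertices of $T$ outside $F$ which are attached to an edge of $F$. There is at least one, and the elements of $Z$ are obtained by adding an arbitrary set of them to $F$. So $Z$ is a Boolean interval of positive rank, and $W\langle Z\rangle=0$ by Step 2.
\end{proof}

By Lemma~\ref{LemConvex}, every convex subcategory of $\bF$ is now oriented. For inner faces there is a geometric model, given by the spaces of metric trees of \cite{C}.

\begin{example}\label{ExMetric}
For $\alpha:S\to T$ in $\bT$, consider all ways of assigning a length in $[0,\infty)$ to the output edge of each vertex of $T$, with positive lengths on the image of $\alpha$. Let $\sigma(\alpha)$ be the one-point compactification of this space. We write $\sigma(T)$ for $\sigma(\alpha)$ when $S$ is a corolla. This is a CW-complex with one cell for each face $F\in P_T$, besides the base point, and $\sigma(F)$ is the subcomplex formed by the cells indexed by $P_F$. The colimits \eqref{EqDown} for the copresheaf $\Sigma^\infty\sigma$ are therefore computed by unions of subcomplexes, and
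$$(\Sigma^\infty\sigma)\langle[\alpha,T]\rangle=\Sigma^\infty\sigma(\alpha).$$
The space $\sigma(\alpha)$ is a smash product of circles and of one interval $[0,\infty]$ for each edge contracted by $\alpha$. So $\Sigma^\infty\sigma$ is an orientation of $\bT$, and likewise of $\bA$ and of $\bT(\ell)$. Assigning lengths to the edges of a graph orients $\bG$ in the same way.

This orientation of $\bT$ is the one induced from $\bF$. Indeed, both vanish except on corollas. On a corolla with set of leaves $L$, the value of $W_\bT$ is the cofibre of $\bS\oplus\bS^L\to\bS^L$. This is $\Sigma\bS$ with the trivial action, which is also the value of $\Sigma^\infty\sigma$.
\end{example}

\section{Bar and cobar constructions}\label{S:Bar}

Let $\bD$ be a face category and $W$ a copresheaf of spectra, not yet assumed to be an orientation. For a presheaf $M$ and an object $S$, let $M^{\bD(S,-)}$ be the presheaf $T\mapsto\prod_{S\to T}M(T)$. It is covariant in $S$. We define the \emph{bar construction} of $M$ to be the copresheaf
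\begin{equation}\label{EqBar}
\bB(M)(S)=W\otimes_\bD M^{\bD(S,-)}.
\end{equation}
As the products are finite, $\bB:\Psh(\bD;\cC)\to\CoPsh(\bD;\cC)$ preserves colimits, and it is obtained from the case of spectra by tensoring with $\cC$. We call its right adjoint $\bB^\vee$ the \emph{cobar construction}. Writing $K_T=\bB(h_T)$, the object $\bB^\vee(Y)(T)$ is the limit of $Y$ weighted by $K_T$.

\begin{lemma}\label{LemValues}
(i) There is an equivalence $K_T(S)\simeq\bigoplus_{\alpha:S\to T}W\langle[\alpha,T]\rangle$.

(ii) For an object $X$ of $\cC$ with a $G_T$-action,
$$\bB(X[T])(S)\simeq\big(w_T\otimes X^{\bD(S,T)}\big)_{hG_T}\simeq\bigoplus_{\alpha}(w_T\otimes X)_{hG_\alpha},$$
where $\alpha$ runs over representatives of the $G_T$-orbits in $\bD(S,T)$. For an object $X$ without action, $\bB(\delta_T\otimes X)\simeq(w_T\otimes X)^{\bD(-,T)}$ as copresheaves.

(iii) If $M$ vanishes in sizes $>n$, then so does $\bB(M)$. In that case, for $|T|=n$, there is a natural $G_T$-equivariant equivalence $\bB(M)(T)\simeq w_T\otimes M(T)$.
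\end{lemma}

\begin{proof}
(i) The pointed sets $\bigvee_{\gamma:S\to F}\bD(F,T)_+$ form a subpresheaf of the presheaf $F\mapsto\prod_{\gamma:S\to F}\bD(F,T)_+$, because all morphisms are monic. Its suspension spectrum maps by an equivalence to $h_T^{\bD(S,-)}$. Its elements are pairs $(\gamma:S\to F,\beta:F\to T)$, and it splits as a wedge according to the composite $\alpha=\beta\gamma$. Since $\alpha$ and $\beta$ determine $\gamma$, the summand for $\alpha$ gives $h_{[\alpha,T]}$.

(ii) The presheaf $X[T]^{\bD(S,-)}$ is concentrated at $T$, with value $X^{\bD(S,T)}$. So \eqref{EqConc} gives the first equivalence, naturally in $S$ and $X$. The other two follow by decomposing into orbits and by substituting $\bS[G_T]\otimes X$.

(iii) The presheaf $M^{\bD(S,-)}$ is zero if $|S|>n$. For $S=T$ it is concentrated at $T$, with value $\prod_{G_T}M(T)$, and we apply \eqref{EqConc} again.
\end{proof}

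For grafting we will need a strict model of $K$. Let $\bD$ be $\bA$, $\bT$ or $\bT(\ell)$, oriented as in Example~\ref{ExMetric}, and consider the orthogonal spectra
$$\kappa(S,T)=\prod_{\alpha:S\to T}\Sigma^\infty\sigma(\alpha).$$
For $s:S\to S'$, define the component of $s_*$ at $\alpha':S'\to T$ by the quotient map $\sigma(\alpha's)\to\sigma(\alpha')$. For $t:T\to T'$, define the component of $t_*$ at $\alpha':S\to T'$ by the inclusion $\sigma(\alpha)\to\sigma(\alpha')$ if $\alpha'=t\alpha$, and to be zero if there is no such $\alpha$. Observe that
\begin{equation}\label{EqCollapse}
\sigma(T)\to\sigma(T')\to\sigma(\alpha')\ \text{ is constant unless $\alpha'$ factors through $t$.}
\end{equation}
It follows that $s_*$ and $t_*$ commute, so $\kappa$ is a functor on $\bD\times\bD$.

\begin{lemma}\label{LemStrict}
There is an equivalence $K_T(S)\simeq\kappa(S,T)$, natural in both variables.
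\end{lemma}

\begin{proof}
The spectrum $K_T(S)$ is the homotopy coend over $F$ of the orthogonal spectra
$$\bigvee_{\beta:F\to T}\ \prod_{\gamma:S\to F}\Sigma^\infty\sigma(F).$$
We map the summand for $\beta$ to $\kappa(S,T)$ as follows. If $\alpha=\beta\gamma$, the component at $\alpha$ is the projection to the factor $\gamma$, followed by $\sigma(F)\to\sigma(T)\to\sigma(\alpha)$. If $\alpha$ does not factor through $\beta$, it is zero. By \eqref{EqCollapse}, these maps are dinatural in $F$ and natural in $S$ and $T$. The resulting map $K_T(S)\to\kappa(S,T)$ sends the summand for $\alpha$ in Lemma~\ref{LemValues}(i) to the factor $\Sigma^\infty\sigma(\alpha)$, by the equivalence of Example~\ref{ExMetric}.
\end{proof}

\begin{remark}\label{RemCompare}
The reduced cellular chain complex of $\sigma(\alpha)$ has one generator for each face $F\in[\alpha,T]$. Its degree is one more than the number of inner edges of $F$, an ordering of these edges fixes its sign, and the boundary contracts one edge outside the image of $\alpha$ at a time. On $\bA$, the sum of these complexes over $\alpha$ is the bar construction of \cite[Section 5]{HM21} of the presheaf $\bZ\bA(-,T)$. That construction is exact and commutes with sums, so it is determined by its values on representables. It is therefore our $\bB$ for the derived category $\cC=D(\bZ)$. The cobar construction of \cite{HM21} is its left adjoint and preserves quasi-isomorphisms. So the duality theorem of \cite{HM21} amounts to the statement that $\bB$ is an equivalence for $\bD=\bA$ and $\cC=D(\bZ)$.
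\end{remark}

\section{Duality theorem}\label{S:Duality}

We call a presheaf or copresheaf \emph{bounded} if it vanishes in all sufficiently large sizes. A bounded presheaf or copresheaf of spectra is \emph{finite} if its value at each $T$ is a compact $\bS[G_T]$-module. This defines full subcategories $\Psh^\fin(\bD)$ and $\CoPsh^\fin(\bD)$.

Filtering by size, we see that $\Psh^\fin(\bD)$ is the thick subcategory generated by the $\delta_T$. Similarly, $\CoPsh^\fin(\bD)$ is generated by the copresheaves $\delta^T$ concentrated at $T$ with value $\bS[G_T]$. The presheaf $h_T$ has a finite filtration with one quotient $\delta_F$ for each $F\in P_T$. By induction on size, the $h_T$ and the $\delta_T$ generate the same thick subcategory, so the finite presheaves are exactly the compact ones. Finite copresheaves, on the other hand, need not be compact.

We define the $\infty$-category of \emph{conilpotent copresheaves} to be
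$$\CoPsh^c(\bD;\cC)=\Ind\big(\CoPsh^\fin(\bD)\big)\otimes\cC.$$
It does not depend on a weight. The definition imitates the fact that the coderived category of a coalgebra is compactly generated by the finite dimensional comodules \cite{P}; see Proposition~\ref{PropFiltered} for a more concrete description. The inclusion of the finite copresheaves extends to a colimit-preserving forgetful functor
$$U:\CoPsh^c(\bD;\cC)\to\CoPsh(\bD;\cC).$$

\begin{theorem}\label{ThmDuality}
Let $\bD$ be an oriented face category, for instance $\bF$ or any convex subcategory of it. For every presentable stable $\infty$-category $\cC$, the bar construction lifts along $U$ to an equivalence
$$\bB^c:\Psh(\bD;\cC)\xrightarrow{\ \sim\ }\CoPsh^c(\bD;\cC).$$
\end{theorem}

The proof rests on the next two statements. The second one also shows that orientations are exactly the weights which give a duality.

\begin{lemma}\label{LemUnit}
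If $W$ is an orientation, the unit $M\to\bB^\vee\bB(M)$ is an equivalence for $M=\delta_T\otimes X$, for all $T$ in $\bD$ and $X$ in $\cC$.
\end{lemma}

\begin{proof}
We have to show that
$$\bB:\map(h_R\otimes X',M)\to\map(K_R\otimes X',\bB(M))$$
is an equivalence for all $R$ and $X'$. By Lemma~\ref{LemValues}(ii), $\bB(M)$ is right Kan extended from the full subcategory on $T$. The target is therefore the spectrum of $G_T$-equivariant maps $K_R(T)\otimes X'\to\bB(M)(T)$. If $R$ is not isomorphic to $T$, then $M(R)=0$, and $K_R(T)=0$ by Lemma~\ref{LemValues}(i). So both sides vanish. If $R=T$, the source is the spectrum of equivariant maps $h_T(T)\otimes X'\to M(T)$. By Lemma~\ref{LemValues}(iii), the map is then given by tensoring with the invertible object $w_T$.
\end{proof}

\begin{prop}\label{PropFinite}
The functor $\bB$ restricts to an equivalence from $\Psh^\fin(\bD)$ to $\CoPsh^\fin(\bD)$ if and only if $W$ is an orientation.
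\end{prop}

\begin{proof}
Let $W$ be an orientation. By Lemma~\ref{LemUnit}, $\bB$ is fully faithful on finite presheaves. By Lemma~\ref{LemValues}(i) and (iii), $K_T$ is concentrated at $T$ with value $w_T\otimes\bS[G_T]$, so it is a shift of $\delta^T$. The image of $\Psh^\fin(\bD)$ is thus the thick subcategory generated by the $\delta^T$.

Conversely, suppose that $\bB$ restricts to an equivalence. Then all $W\langle[F,T]\rangle$ are finite spectra, by Lemma~\ref{LemValues}(i). Moreover,
$$\delta_T(R)\simeq\map(K_R,\bB(\delta_T))\simeq\bigoplus_{\alpha:T\to R}\map(W\langle[\alpha,R]\rangle,w_T).$$
For $R=T$, this shows that the homology of $w_T$ over every field has dimension one. Hence $w_T$ is a sphere. For $R$ not isomorphic to $T$, it then shows that each $W\langle[\alpha,R]\rangle$ has zero dual, and so is zero.
\end{proof}

\begin{proof}[Proof of the theorem]
We have $\Psh(\bD)=\Ind(\Psh^\fin(\bD))$. Define $\bB^c$ by applying $\Ind(-)\otimes\cC$ to the equivalence of the proposition. For spectra, $U\bB^c$ and $\bB$ preserve colimits and agree on compact objects, so they agree. The general case follows by tensoring with $\cC$. The convex subcategories of $\bF$ are oriented by Theorem~\ref{ThmOr} and Lemma~\ref{LemConvex}.
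\end{proof}

\begin{cor}\label{CorSelfDual}
For $\bD$ and $\cC$ as in the theorem, there is an equivalence
$$\Psh(\bD;\cC)\simeq\CoPsh(\bD;\cC).$$
\end{cor}

\begin{proof}
Since $\bS[G_T]$ is self-dual, objectwise Spanier--Whitehead duality identifies $\CoPsh^\fin(\bD)$ with $\Psh^\fin(\bD)^{op}$. The functor $M\mapsto\map(M,h_{(-)})$ identifies the latter with the compact copresheaves. Compose these equivalences with that of Proposition~\ref{PropFinite}, and apply $\Ind(-)\otimes\cC$.
\end{proof}

This equivalence is not the bar construction. It sends $\delta_T$ to a shift of the corepresentable copresheaf $\Sigma^\infty_+\bD(T,-)$.

\section{Ordinary copresheaves}\label{S:Ordinary}

We now determine when $\bB$ itself, or equivalently $U$, is an equivalence. Let $\bD$ be an oriented face category, and consider the following conditions.
\begin{itemize}
\item[(F)] Every object of $\bD$ maps to only finitely many objects, up to isomorphism.
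\item[(T)] For every morphism $\alpha$ of $\bD$ and every object $X$ of $\cC$ with a $G_\alpha$-action, the norm map $X_{hG_\alpha}\to X^{hG_\alpha}$ is an equivalence.
\end{itemize}

\begin{theorem}\label{ThmOrdinary}
For $\cC\neq0$, the following are equivalent.

(i) The unit $M\to\bB^\vee\bB(M)$ and the counit $\bB\bB^\vee(Y)\to Y$ are equivalences for all presheaves $M$ and all copresheaves $Y$.

(ii) The functor $\bB$ preserves limits.

(iii) Conditions {\rm (F)} and {\rm (T)} hold.
\end{theorem}

We first examine what (T) gives by itself. Say that a copresheaf is \emph{cofree in size $n$} if it is right Kan extended from the groupoid of objects of size $n$. It then vanishes in sizes $>n$. Recall also that every object with an action of a finite group $G$ is a limit of coinduced objects, and that these have the form $\bS[G]\otimes X'$.

\begin{lemma}\label{LemBounded}
Assume {\rm (T)}. The unit and counit are equivalences on bounded objects. The functor $\bB$ identifies the presheaves vanishing in sizes $>n$ with the copresheaves vanishing in sizes $>n$, and the presheaves concentrated in size $n$ with the copresheaves which are cofree in size $n$.
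\end{lemma}

\begin{proof}
By (T) and Lemma~\ref{LemValues}(ii), the functor $X\mapsto\bB(X[T])$ preserves limits. Write $X$ as a limit of coinduced objects. Lemma~\ref{LemUnit} then shows that the unit is an equivalence on $X[T]$, hence on all bounded presheaves. In the same way, $\bB(X[T])$ is right Kan extended from its value $w_T\otimes X$ at $T$. Since this value is arbitrary, we obtain the last assertion.

If $Y$ vanishes in sizes $>n$, it maps to the right Kan extension of its restriction to size $n$, and the fibre of this map vanishes in sizes $>n-1$. By induction and full faithfulness, $Y\simeq\bB(M)$ for some $M$ vanishing in sizes $>n$. A triangle identity now shows that the counit is an equivalence on $Y$.
\end{proof}

For arbitrary $M$ and $Y$, restrict to the objects of size $>n$ and Kan extend back. This gives maps $M^{(n)}\to M$ and $Y\to Y_{(n)}$, where
$$M^{(n)}(S)=\colim_{S\to T,\ |T|>n}M(T),\qquad Y_{(n)}(S)=\lim_{S\to T,\ |T|>n}Y(T).$$

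\begin{prop}\label{PropInfinity}
Assume {\rm (T)}. The fibre of the unit $M\to\bB^\vee\bB(M)$ is $\lim_nM^{(n)}$, and the cofibre of the counit $\bB\bB^\vee(Y)\to Y$ is $\colim_nY_{(n)}$.
\end{prop}

\begin{proof}
Recall that $K_T$ is concentrated at $T$. The presheaf $M^{(n)}$ is a colimit of presheaves $h_T\otimes X$ with $|T|>n$, so $\bB(M^{(n)})$ vanishes in sizes $\leq n$. Hence $\bB(M)\simeq\lim_n\bB(M/M^{(n)})$. As $M/M^{(n)}$ is bounded, the lemma identifies the unit with the canonical map $M\to\lim_nM/M^{(n)}$.

Dually, let $Z_n$ be the fibre of $Y\to Y_{(n)}$, which is bounded. For $|T|\leq n$ the restriction of $K_T$ to sizes $>n$ is zero, so $\bB^\vee(Y_{(n)})(T)=0$. Hence $\bB^\vee(Y)\simeq\colim_n\bB^\vee(Z_n)$, and the lemma identifies the counit with $\colim_nZ_n\to Y$.
\end{proof}

\begin{proof}[Proof of the theorem]
If (F) holds, then $M^{(n)}(S)$ and $Y_{(n)}(S)$ vanish for fixed $S$ and large $n$. So (iii) implies (i) by the proposition. Clearly (i) implies (ii).

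Assume (ii), and let $\alpha:S\to T$. By Lemma~\ref{LemValues}(ii), the functor $X\mapsto X_{hG_\alpha}$ preserves limits of objects with a $G_T$-action. An object with a $G_\alpha$-action is naturally a retract of the restriction of its coinduction to $G_T$. So $(-)_{hG_\alpha}$ also preserves limits of objects with a $G_\alpha$-action. The norm is an equivalence on coinduced objects, hence on all objects. This is (T).

Next, choose $X\neq0$ and put $M_T=\delta_T\otimes w_T^{-1}\otimes X$, for one $T$ in each isomorphism class. These presheaves have disjoint supports, so their sum is also their product. Moreover $\bB(M_T)(S)=X^{\bD(S,T)}$. If (F) fails at $S$, we conclude that the canonical map $c:\bigoplus_\bN X\to\prod_\bN X$ is an equivalence. Let $f:X\to X$ be the composite of the diagonal, $c^{-1}$ and the codiagonal. Splitting off one summand gives $f\simeq\mathrm{id}_X+f$. So $X=0$, a contradiction.
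\end{proof}

\begin{example}\label{ExOrdinary}
(1) The category $\bA$ satisfies (F). Its groups $G_\alpha$ are trivial, since an automorphism of an open tree is determined by its effect on the leaves. So $\bB$ is an equivalence for every $\cC$. By Remark~\ref{RemCompare}, the case $\cC=D(\bZ)$ is the theorem of \cite{HM21}.

(2) Condition (F) fails for $\bR$, $\Om^\circ_r$, $\bT$ and $\bF$. For these categories, conilpotence cannot be dropped from Theorem~\ref{ThmDuality} for any $\cC\neq0$.

(3) The category $\bG$ satisfies (F). The graph with one vertex and $g\geq2$ loops shows that $\Sigma_2\wr\Sigma_g$ occurs among its groups $G_\alpha$. Invertibility of the norm passes to subgroups, by inducing up. So $\bB$ is an equivalence for stable graphs if and only if norms are invertible in $\cC$ for all finite groups. This holds rationally, the setting of the Feynman transform \cite{GeK}. It also holds in $K(n)$-local and $T(n)$-local spectra \cite{HS,K}. It fails in $\Sp$, in $D(\bZ)$, and over fields of positive characteristic.
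\end{example}

Under (T), a conilpotent structure can be viewed as a coradical filtration. For a sequence $Y_0\to Y_1\to\cdots$ we write $\gr_nY=Y_n/Y_{n-1}$, with $Y_{-1}=0$.

\begin{prop}\label{PropFiltered}
Assume {\rm (T)}. Then $\CoPsh^c(\bD;\cC)$ is equivalent to the $\infty$-category of sequences of copresheaves $Y_0\to Y_1\to\cdots$ for which each $\gr_nY$ is cofree in size $n$. The functor $U$ corresponds to the colimit.
\end{prop}

\begin{proof}
By Lemma~\ref{LemBounded}, $\bB$ identifies these sequences with the sequences of presheaves for which $\gr_nM$ is concentrated in size $n$. Let $J\subset\bN\times\bD^{op}$ be the cosieve of pairs $(n,T)$ with $n\geq|T|$. The latter sequences are the functors which vanish outside $J$ and are constant along the fibres of $J\to\bD^{op}$. This projection is an opfibration with weakly contractible fibres. So the colimit identifies such functors with presheaves on $\bD$, and we conclude by Theorem~\ref{ThmDuality}.
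\end{proof}

\section{Operads and cooperads}\label{S:Operads}

In this section $\cC$ is symmetric monoidal, with a tensor product preserving colimits in each variable. We fix $m\in\{0,1,2\}$ and allow only trees whose vertices have valence at least $m$, keeping the notation $\bT(\ell)$ for $\ell\geq m$. So $m=0$ is the general case and $m=2$ is the reduced one.

Let $\cO$ be the coloured operad with colours $\ell\geq m$ defined as follows. An operation $g\in\cO(\ell_1,\dots,\ell_k;\ell)$ is an isomorphism class of trees with $\ell$ numbered leaves and $k\geq1$ numbered vertices, the $i$-th of which has $\ell_i$ numbered inputs. Composition is substitution of trees into vertices. The strict $\cO$-algebras are the operads without unit, given by partial compositions; in a linear setting, these are the augmentation ideals of augmented operads. By an \emph{augmented $\infty$-operad} in $\cC$ we mean an $\cO$-algebra in $\cC$.

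Substitution makes the categories $\bT(\ell)$ into an $\cO$-monoidal category, with structure functors
$$g:\bT(\ell_1)\times\dots\times\bT(\ell_k)\to\bT(\ell).$$
These are faithful and add up sizes. They also induce equivalences on coslices, since an extension of $g(S_1,\dots,S_k)$ can be cut along the inner edges of $g$. So, up to equivalence, they are discrete opfibrations, and the left Kan extension $g_!$ of a copresheaf is the sum over the fibres. In particular,
\begin{equation}\label{EqDelta}
g_!(\delta^{T_1}\boxtimes\dots\boxtimes\delta^{T_k})\simeq\delta^{g(T_1,\dots,T_k)}.
\end{equation}

We use the following standard facts about a small $\cO$-monoidal category $\bE$; see \cite[Sections 2.2.6 and 4.8.1]{HA} and \cite[Section 3]{BS}.
\begin{itemize}
\item The $\infty$-categories $\Fun(\bE(\ell),\cC)$ are $\cO$-monoidal under Day convolution, where $g$ acts by $g_!(Y_1\boxtimes\dots\boxtimes Y_k)$. This structure is obtained from the one for spectra by tensoring with $\cC$.
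\item Lax $\cO$-monoidal functors $\bE'\to\Fun(\bE,\cC)$ are the same as lax $\cO$-monoidal functors $\bE'\times\bE\to\cC$. In particular, the $\cO$-algebras in $\Fun(\bE,\cC)$ are the lax $\cO$-monoidal functors $\bE\to\cC$.
\item The colimit-preserving extension to $\Psh(\bE)$ of an $\cO$-monoidal functor from $\bE$ to a stable presentably $\cO$-monoidal $\infty$-category is $\cO$-monoidal. The same holds for extension to ind-completions.
\end{itemize}

By \eqref{EqDelta}, the finite copresheaves are closed under convolution. Hence the $\infty$-categories $\CoPsh^c(\bT(\ell);\cC)$ are $\cO$-monoidal as well, and so is the functor $U$. Let $\cV(\ell)$ denote presheaves, copresheaves or conilpotent copresheaves on $\bT(\ell)$ with values in $\cC$. In each case, $g$ acts through a functor
$$g_!:\cV(\ell_1)\otimes_\cC\dots\otimes_\cC\cV(\ell_k)\to\cV(\ell)$$
with a right adjoint $g^*$. We call the $\cO$-algebras in $\cV$ \emph{preoperads}, \emph{precooperads} and \emph{conilpotent precooperads}, respectively. Such an algebra $Y$ is \emph{Segal} if the adjoint structure maps
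$$Y_{\ell_1}\boxtimes\dots\boxtimes Y_{\ell_k}\to g^*Y_\ell$$
are equivalences. For presheaves and copresheaves, this says that the grafting maps $Y(S)\otimes Y(R)\to Y(S\circ_aR)$ are equivalences. (These maps point in the direction used in \cite{C}. Those of \cite{HM21} correspond to their inverses.) An \emph{$\infty$-cooperad} is a Segal precooperad, and a \emph{conilpotent $\infty$-cooperad} is a Segal conilpotent precooperad.

The category $\bT(\ell)^{op}$ is equivalent to the category of operations of $\cO$ with output $\ell$, with morphisms $g\circ(g_1,\dots,g_k)\to g$. In other words, $\bT(-)^{op}$ is the $\cO$-monoidal envelope of $\cO$. By \cite[Proposition 2.2.4.9]{HA}, $\cO$-monoidal functors out of this envelope are the same as $\cO$-algebras. So the nerve $NP(T)=\bigotimes_vP(|v|)$, where $|v|$ is the valence of the vertex $v$, identifies augmented $\infty$-operads with Segal preoperads.

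\begin{theorem}\label{ThmOperads}
The functor $\bB^c$ induces an equivalence between preoperads and conilpotent precooperads in $\cC$. It restricts to an equivalence
$$\{\text{augmented $\infty$-operads in }\cC\}\simeq\{\text{conilpotent $\infty$-cooperads in }\cC\}.$$
The functor $U$ sends conilpotent $\infty$-cooperads to $\infty$-cooperads. If $m=2$, both equivalences hold with the word ``conilpotent'' omitted.
\end{theorem}

\begin{proof}
We first make the functor $\kappa$ of Section~\ref{S:Bar} lax $\cO$-monoidal. Fix an operation $g$, and write $S=g(S_1,\dots,S_k)$ and $T=g(T_1,\dots,T_k)$. The set of vertices of $T$ is the disjoint union of those of the $T_i$. So for morphisms $\alpha_i:S_i\to T_i$ we have
\begin{equation}\label{EqSmash}
\sigma(g(\alpha_1,\dots,\alpha_k))=\sigma(\alpha_1)\wedge\dots\wedge\sigma(\alpha_k).
\end{equation}
Define
$$\mu_g:\kappa(S_1,T_1)\wedge\dots\wedge\kappa(S_k,T_k)\to\kappa(S,T)$$
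as follows. If $\alpha=g(\alpha_1,\dots,\alpha_k)$, the component of $\mu_g$ at $\alpha$ is the smash product of the projections to the factors $\alpha_i$, followed by \eqref{EqSmash}. The other components are zero.

A morphism $\alpha:S\to T$ has this form exactly when it sends each inner edge of $g$, viewed in $S$, to the same edge viewed in $T$. This property is unaffected by composing $\alpha$, on either side, with a morphism in the image of $g$. Hence $\mu_g$ is natural in all variables. For a composite operation $g\circ(g_1,\dots,g_k)$, both ways of multiplying vanish except at the morphisms $g(\alpha_1,\dots,\alpha_k)$ with each $\alpha_i$ in the image of $g_i$. There they are the same smash product of projections. Compatibility with identities and permutations is immediate.

The functor from orthogonal spectra to $\Sp$ is lax symmetric monoidal \cite[Theorem A.7]{NS}. By Lemma~\ref{LemStrict}, $T\mapsto K_T$ thus becomes a lax $\cO$-monoidal functor to copresheaves, with structure maps
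$$g_!(K_{T_1}\boxtimes\dots\boxtimes K_{T_k})\to K_T.$$
The target is concentrated at $T$, where it is the free $\bS[G_T]$-module on $\Sigma^\infty\sigma(\mathrm{id}_T)$. By \eqref{EqDelta}, the source is also concentrated at $T$, where it is free on $\bigotimes_i\Sigma^\infty\sigma(\mathrm{id}_{T_i})$. The map identifies these generators by \eqref{EqSmash}, so it is an equivalence.

Therefore $\bB$ is $\cO$-monoidal. Restricting to finite objects and applying the functor $\Ind(-)\otimes\cC$, we find that $\bB^c$ is a $\cC$-linear $\cO$-monoidal equivalence. Such an equivalence identifies the algebras on both sides, as well as the Segal conditions. This proves the first two assertions.

To see that $U$ preserves Segal objects, we show that it commutes with $g^*$. The face category $\bD=\prod_i\bT(\ell_i)$ is oriented by the external product of the orientations, and its bar construction is the tensor product of those of the factors. By Theorem~\ref{ThmDuality}, the external product therefore identifies the tensor product over $\cC$ of the $\CoPsh^c(\bT(\ell_i);\cC)$ with $\CoPsh^c(\bD;\cC)$, compatibly with $U$. Restriction along $g$ preserves finite copresheaves, because $g$ is faithful and adds up sizes. So the adjunction $g_!\dashv g^*$ restricts to finite copresheaves. The adjunction on conilpotent copresheaves is obtained from this one by applying $\Ind(-)\otimes\cC$. The canonical map $Ug^*\to g^*U$ is then a transformation of colimit-preserving functors which is an equivalence on generators, hence an equivalence.

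Finally, for $m=2$ the categories $\bT(\ell)$ are equivalent to finite posets. So $U$ is an equivalence by Theorem~\ref{ThmOrdinary}.
\end{proof}

\begin{example}
Let $m\leq1$, and let $P$ be the unit algebra of $\cC$, viewed as an $\cO$-algebra concentrated in arity one. Its nerve is constant on the linear trees and zero elsewhere. The linear trees with at least one inner edge form the semi-simplicial category, which is weakly contractible. It follows that $\bB(NP)$ vanishes on all corollas, and hence everywhere by the Segal condition. Thus the underlying $\infty$-cooperad of $\bB^c(NP)$ is zero, although $\bB^c(NP)$ determines $P$.
\end{example}

We end with a form of the theorem which involves only ordinary $\infty$-cooperads. It uses the familiar device of making an algebra pronilpotent by placing it in positive filtration, as in \cite{BM}. Let $\Fil(\cC)=\Fun(\bN,\cC)$, with the Day convolution for addition.

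\begin{cor}\label{CorFiltered}
Suppose that $m\geq1$, or that norms are invertible in $\cC$ for all finite groups. Then augmented $\infty$-operads in $\cC$ are equivalent to those $\infty$-cooperads $Y$ in $\Fil(\cC)$ for which $\gr_nY$ is cofree in size $n$, for every $n\geq0$.
\end{cor}

\begin{proof}
Condition (T) holds for the categories $\bT(\ell)$ and their products, since for $m\geq1$ these have no nontrivial automorphisms. Call a filtered presheaf or copresheaf \emph{admissible} if its $n$-th stage vanishes in sizes $>n$, for all $n$. Admissible objects are preserved by $\boxtimes$, $g_!$ and $g^*$. The bar construction with coefficients in $\Fil(\cC)$ is computed stagewise, so it is an equivalence on admissible objects by Lemma~\ref{LemBounded}. By the proof of the theorem, it is $\cO$-monoidal and commutes with $g^*$. It therefore identifies admissible Segal preoperads with admissible $\infty$-cooperads.

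The former are the nerves of the $\cO$-algebras $P$ in $\Fil(\cC)$ whose stage $0$ vanishes. By Lemma~\ref{LemBounded}, $\gr_n\bB(NP)$ is cofree in size $n$ if and only if $\gr_nNP$ is concentrated in size $n$. Since $\gr$ is monoidal, this holds for all $n$ if and only if $P$ is constant from stage $1$ onwards. On sequences with vanishing stage $0$, the colimit functor is $\cO$-monoidal, and it has a fully faithful right adjoint whose image consists of these constant sequences. It thus identifies such algebras $P$ with the $\cO$-algebras in $\cC$. Every $Y$ as in the statement is admissible, so the proof is complete.
\end{proof}

\section*{Appendix: Degeneracies}

We show here that the duality does not extend from $\bF$ to $\Om$. We take coefficients in the derived category $D(k)$ of a field. Since a tree is a retract of its degeneracies, finite support is no longer the appropriate notion. We call a presheaf on $\Om$ finite if it is compact, and a copresheaf finite if it is the objectwise dual of a finite presheaf. We saw in Section~\ref{S:Duality} that these properties characterise the finite objects on a face category.

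Formula \eqref{EqBar} makes sense on $\Om$ for any weight $W$. Only linear trees map to linear trees. So if $M$ is supported on the linear trees, then so is $\bB(M)$. The following statement therefore rules out Proposition~\ref{PropFinite} for every weight on $\Om$.

\begin{propA}
There is no fully faithful exact functor from finite presheaves to finite copresheaves on $\Om$, with values in $D(k)$, which preserves the property of being supported on the linear trees.
\end{propA}

\begin{proof}
The linear trees form a sieve $\Delta\subset\Om$. The finite presheaves supported on it form the $\infty$-category $\mathcal P$ of compact simplicial objects in $D(k)$. After dualising, a functor as in the statement would give a fully faithful exact functor $\mathcal P^{op}\to\mathcal P$.

By the Dold--Kan correspondence $\Fun(\Delta^{op},D(k))\simeq\Fun(\bN,D(k))$ of \cite[Theorem 1.2.4.1]{HA}, we can identify $\mathcal P$ with the perfect complexes of $\bN$-graded $k[t]$-modules. Its indecomposable objects are the shifts of the modules
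$$I(a,b)=t^ak[t]/t^bk[t],\qquad 0\leq a<b\leq\infty,$$
where $t^\infty=0$. The evident free resolution shows that $\mathrm{Hom}(I(a,b),I(a',b'))$ vanishes unless $a'\leq a<b'\leq b$, that $\mathrm{Ext}^1$ vanishes unless $a<a'\leq b<b'$, and that the higher groups vanish.

For $i<j$ there is a nonzero map $I(j,\infty)\to I(i,\infty)$. The images of these objects would be shifts of pairwise distinct modules $I(a_i,b_i)$, with
$$\mathrm{Ext}^*(I(a_i,b_i),I(a_j,b_j))\neq0\quad\text{for all } i<j.$$
Passing to a subsequence, we may assume that $(a_i)$ and $(b_i)$ are nondecreasing. The groups $\mathrm{Hom}$ then vanish, so $a_i<a_j\leq b_i<b_j$ for all $i<j$. Thus $b_0$ is finite and bounds the strictly increasing sequence $(a_j)$, which is impossible.
\end{proof}

\end{document}
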